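\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newenvironment{subproof}[1][Proof]
  {\begin{proof}[#1]\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\newcommand{\sg}{intersectionwise self-$\chi$-guarding}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\pre}{\sqsubseteq}

\title{Intersections of $P_5$-free graphs are not $\chi$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

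\begin{abstract}
A class of graphs is \emph{\sg} if, for each $k$, the intersections of $k$ of its members form a $\chi$-bounded class. Chaniotis, Koerts, and Spirkl conjectured that excluding any induced linear forest gives such a class. We answer two questions.
\begin{itemize}
\item \emph{Is the class of $P_5$-free graphs \sg?} It is not, and so the conjecture is false. We construct triangle-free graphs of arbitrarily large chromatic number, each of which is the intersection of four trivially perfect graphs and one $2K_2$-free graph. With six $P_5$-free graphs, the girth can be made arbitrarily large as well.
\item \emph{Which graphs can be excluded, if each graph of the intersection may exclude a different one?} For every finite set $\mathcal H$, we determine whether the graphs that exclude at least one member of $\mathcal H$ form an \sg{} class. This is so exactly when the members of $\mathcal H$ are all induced subgraphs of a star, or are all induced subgraphs of some $rP_3$, or are all either $P_4$ or induced subgraphs of some $P_3+rK_1$.
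\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Notation and terminology}

All graphs are finite and simple, and all classes of graphs are hereditary. We write $[k]$ for $\{1,\ldots,k\}$, $G^c$ for the complement of $G$, $G+H$ for a disjoint union, and $rH$ for the disjoint union of $r$ copies of $H$. A graph \emph{contains} $H$ if it has an induced subgraph isomorphic to $H$, and is \emph{$H$-free} otherwise. It is \emph{$\mathcal H$-free} if it is $H$-free for all $H\in\mathcal H$. Forbidden graphs have at least one vertex. The path and the cycle on $t$ vertices are $P_t$ and $C_t$. A \emph{star} is a graph $K_{1,t}$ with $t\ge1$, and a \emph{linear forest} is a disjoint union of paths. A \emph{hole} is an induced cycle with at least four vertices, and a graph with no hole is \emph{chordal}. The \emph{trivially perfect} graphs are the $\{P_4,C_4\}$-free graphs \cite{Gol}. A \emph{comparability graph} is obtained from a poset by joining every two distinct comparable elements.

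A class is \emph{$\chi$-bounded} if the chromatic number $\chi(G)$ of each of its members $G$ is at most a fixed function of the clique number $\omega(G)$. The \emph{intersection} $G_1\cap\cdots\cap G_k$ consists of the vertices and edges common to $G_1,\ldots,G_k$. As our classes are hereditary, we always take the graphs $G_i$ on one vertex set. The \emph{graph-intersection} of classes $\mathcal G_1,\ldots,\mathcal G_k$ is the class of all graphs $G_1\cap\cdots\cap G_k$ with $G_i\in\mathcal G_i$. Following \cite{CKS}, a class is \emph{\sg} if for each $k$ the graph-intersection of $k$ copies of it is $\chi$-bounded.

\subsection{Graph-intersection and forbidden induced subgraphs}

\emph{When does taking intersections preserve $\chi$-boundedness?} The question goes back to Gy\'arf\'as \cite{Gya}, who showed that comparability graphs are \sg. Interval graphs are not, by the construction of Burling \cite{Bur}. The subject was taken up by Adenwalla, Braunfeld, Sylvester, and Zamaraev \cite{ABSZ}, and by Chaniotis, Koerts, and Spirkl \cite{CKS}.

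For the class of $H$-free graphs, the following is known. The class is \sg{} if $H$ is a star \cite{ABSZ}; if $H=P_4$, because $P_4$-free graphs are comparability graphs \cite{Jung}; and if $H=P_3+rK_2$ \cite{CKS}. Conversely, $H$ has to be a star or a linear forest \cite{CKS}. This led to the following conjecture.

\begin{conjecture}[{Chaniotis, Koerts, and Spirkl \cite[Conjecture 6.8]{CKS}}]\label{conj}
For each linear forest $H$, the $H$-free graphs form an \sg{} class.
\end{conjecture}

The cases $H=P_5$ and $H=P_4+K_1$ are posed in \cite{CKS} as separate problems. There were reasons to expect a positive answer for paths. The $P_t$-free graphs are $\chi$-bounded \cite{Gya}, and polynomially so when $t=5$, as Nguyen \cite{Ngu} proved. Also, the rainbow path theorem of Scott and Seymour \cite{SS} implies that their graph-intersection with the complete multipartite graphs is $\chi$-bounded.

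\subsection{Results}

Our main result is that Conjecture~\ref{conj} fails for $P_5$, which is the shortest path for which it was open.

\begin{theorem}\label{thm:main}
For every positive integer $c$ there is a triangle-free graph $G$ with $\chi(G)>c$ which is the intersection of four trivially perfect graphs and one $2K_2$-free graph. In particular, the intersections of five $P_5$-free graphs do not form a $\chi$-bounded class.
\end{theorem}

The second assertion follows from the first because $P_5$ contains both $P_4$ and $2K_2$. The same construction handles $P_4+K_1$, and gives large girth at the cost of one more graph (Corollary~\ref{cor:girth}).

By the results quoted above, the $P_4$-free graphs and the $2K_2$-free graphs are each \sg. So Theorem~\ref{thm:main} comes from mixing two classes that behave well separately, and one would like to know which classes can be mixed. For a set $\mathcal H$ of graphs, let $\mathcal U(\mathcal H)$ be the class of graphs that are $H$-free for \emph{at least one} $H\in\mathcal H$. We obtain a complete answer.

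\begin{theorem}\label{thm:char}
Let $\mathcal H$ be a finite nonempty set of graphs. Then $\mathcal U(\mathcal H)$ is \sg{} if and only if one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item every member of $\mathcal H$ is a star or is edgeless;
\item every member of $\mathcal H$ is an induced subgraph of $rP_3$ for some $r$;
\item every member of $\mathcal H$ is $P_4$ or is an induced subgraph of $P_3+rK_1$ for some $r$.
\end{enumerate}
\end{theorem}

In particular, the $H$-free graphs are \sg{} exactly when $H$ is a star, $P_4$, or a disjoint union of paths with at most three vertices each. We also determine how far Gy\'arf\'as' theorem on comparability graphs extends.

\begin{theorem}\label{thm:comp}
Let $H$ be a graph. The graph-intersection of the $H$-free graphs with the comparability graphs is $\chi$-bounded if and only if $H$ is $P_4$ or an induced subgraph of $P_3+rK_1$ for some $r$.
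\end{theorem}

To prove Theorem~\ref{thm:main}, we take a poset whose cover graph has large chromatic number, and we join the comparable pairs at odd distance. Graphs defined by directed distance modulo an integer were used by Kierstead and Trotter \cite{KT}, by Carbonero, Hompe, Moore, and Spirkl \cite{CHMS}, and by Bria\'nski, Davies, and Walczak \cite{BDW}. If the cover graph looks locally like an oriented tree, then one $2K_2$-free graph removes the pairs at even distance. The difficulty is to remove the incomparable pairs, using boundedly many $P_4$-free graphs, \emph{without losing this local structure}. Most of our work goes into building a poset which allows both.

\subsection{Organization of the paper}

Section~\ref{sec:posets} constructs the posets, and Section~\ref{sec:negative} derives Theorem~\ref{thm:main} and its variants from them. Section~\ref{sec:positive} proves the two upper bounds needed for cases (ii) and (iii) of Theorem~\ref{thm:char}. Section~\ref{sec:char} completes the proofs of Theorems~\ref{thm:char} and~\ref{thm:comp}, and ends with an open problem.

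\section{Locally tree-like posets from four trivially perfect graphs}\label{sec:posets}

Let $P$ be a finite poset. We denote its comparability graph by $K(P)$. An element $v$ \emph{covers} $u$ if $u<v$ and no element lies strictly between them. The \emph{cover graph} $\Gamma(P)$ has an edge for each such pair, and we direct this edge from $u$ to $v$. Paths and cycles are undirected unless we say otherwise. A \emph{valley} of a cycle of $\Gamma(P)$ is a vertex at which both edges of the cycle are outgoing. A cycle with more than $g$ valleys has length more than $2g$.

We call $P$ \emph{uniquely generated} if every interval of $P$ is a chain; equivalently, if for all $u\le v$ there is exactly one directed path from $u$ to $v$. This holds whenever every cycle has at least two valleys, since the union of two distinct directed paths with the same ends includes a cycle with one valley.

This section is devoted to the next theorem.

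\begin{theorem}\label{thm:poset}
For all positive integers $c$ and $g$ there is a finite poset $P$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\chi(\Gamma(P))>c$;
\item every cycle of $\Gamma(P)$ has more than $g$ valleys; and
\item $K(P)$ is the intersection of four trivially perfect graphs.
\end{enumerate}
\end{theorem}

Acyclic digraphs satisfying (i) and (ii) are known; see Cohen, Havet, Lochet, and Nisse \cite{CHLN}. Related results on cover graphs of large chromatic number are due to K\v r\'\i\v z and Ne\v set\v ril \cite{KN} for posets of dimension two, and to Pach and Tomon \cite{PT} for uniquely generated posets. The point of Theorem~\ref{thm:poset} is to have (ii) and (iii) together.

The proof has two stages. We first find a poset $Q$ that satisfies (i) and is described by two trees. We then pass to a ``lift'' of $Q$ which satisfies (ii), and we show that every lift of $Q$ satisfies (iii).

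\subsection{Posets of pairs of words}

A \emph{word} is a finite sequence of positive integers, and $\varepsilon$ is the empty word. We write $x\pre x'$ if $x$ is a prefix of $x'$, where equality is allowed. A \emph{word poset of height $n$} is a finite set $Q$ of pairs of words $p=(x_p,y_p)$ with $|x_p|+|y_p|=n$, ordered by
\[
p\le q \quad\Longleftrightarrow\quad x_q\pre x_p \ \text{ and }\ y_p\pre y_q .
\]
If $p<q$, then $|y_p|<|y_q|$. Each element of the interval $[p,q]$ consists of a prefix of $x_p$ and a prefix of $y_q$, with total length $n$. Any two such pairs are comparable, so word posets are uniquely generated.

The next proof is a version of Tutte's construction \cite{Des}.

\begin{lemma}\label{lem:words}
For every integer $c\ge0$ there is a word poset $Q$ with $\chi(\Gamma(Q))>c$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:words}]
For $c=0$ take $\{(\varepsilon,\varepsilon)\}$. Suppose that $Q$ has height $n$ and $\chi(\Gamma(Q))>c$. Choose a positive integer $m$ larger than all letters of the words $y_p$, and put $M=(c+1)m$. For $p\in Q$, let $w_p$ be the word of length $n+1$ obtained by appending copies of the letter $m$ to $y_p$.

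An \emph{embedding} is a length-preserving map $\phi$ from the words of length at most $n+1$ over $[m]$ to the words over $[M]$, such that $a\pre b$ if and only if $\phi(a)\pre\phi(b)$. List all embeddings as $\phi_1,\ldots,\phi_J$. For $j\in[J]$ and $p\in Q$ put $p^j=(jx_p,\phi_j(y_p))$, where $jx_p$ is $x_p$ preceded by the letter $j$. Let $Q^j=\{p^j:p\in Q\}$, and let
\[
Q'=Q^1\cup\cdots\cup Q^J\cup\{(\varepsilon,w):w\in[M]^{n+1}\}.
\]
This is a word poset of height $n+1$, and each $Q^j$ is isomorphic to $Q$. An element above a member of $Q^j$ either belongs to $Q^j$ or is one of the maximal elements $(\varepsilon,w)$. Hence the covers of $Q^j$ are covers of $Q'$. Moreover, $(\varepsilon,\phi_j(w_p))$ covers $p^j$. Indeed, it lies above $p^j$, and an element strictly between them would be some $z^j$ with $y_z\pre w_p$ and $|y_z|>|y_p|$. But then $y_z$ would use the letter $m$.

Suppose that $\Gamma(Q')$ has a proper $(c+1)$-coloring. Give $w\in[M]^{n+1}$ the color of $(\varepsilon,w)$. In order of decreasing length, give each shorter word over $[M]$ a color that appears on at least $m$ of its $M$ one-letter extensions. Starting from $\varepsilon$ and repeatedly choosing $m$ such extensions, we find an embedding $\phi_j$ whose image is monochromatic. Every element $p^j$ is adjacent to $(\varepsilon,\phi_j(w_p))$, so this color does not appear on $Q^j$. Thus $\Gamma(Q)$ is $c$-colorable, a contradiction.
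\end{proof}

\subsection{Lifts in which every cycle has many valleys}

Let $Q$ be a finite uniquely generated poset, and let $*$ be a new symbol. For $q\in Q$ put
\[
\Omega_q=\{*\}\cup\{s\in Q:s\not\le q\}.
\]
Note that $\Omega_q\subseteq\Omega_p$ if and only if $p\le q$. If $p\le q$ and $u$ is a function on $\Omega_p$, we write $u|_q$ for its restriction to $\Omega_q$.

A \emph{lift} of $Q$ is a finite set $P=\bigcup_{q\in Q}V_q$, where $V_q$ is a set of functions with domain $\Omega_q$, such that $u|_q\in V_q$ whenever $u\in V_p$ and $p\le q$. The sets $V_q$ are pairwise disjoint, and the elements of $V_q$ are said to have \emph{level} $q$. We order $P$ by restriction: for $u\in V_p$ and $v\in V_q$,
\[
u\le v\quad\Longleftrightarrow\quad p\le q\ \text{ and }\ v=u|_q .
\]
Thus $v$ covers $u$ if and only if $q$ covers $p$ and $v=u|_q$. The set $T(u)=\{v\in P:v\ge u\}$ is isomorphic to $\{q\in Q:q\ge p\}$. As $Q$ is uniquely generated, $T(u)$ induces a tree in $\Gamma(P)$, with all edges directed away from $u$.

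A \emph{copy} of a lift $P'$ in a lift $P$ is the image of an injective map $P'\to P$ that preserves levels and commutes with restrictions. A copy is closed upwards in $P$, and induces a directed graph isomorphic to $\Gamma(P')$.

\begin{lemma}\label{lem:lift}
Let $c,g$ be positive integers, and let $Q$ be a finite uniquely generated poset with $\chi(\Gamma(Q))>c$. Then $Q$ has a lift $P$ such that $\chi(\Gamma(P))>c$ and every cycle of $\Gamma(P)$ has more than $g$ valleys.
\end{lemma}

We use the partite method of Ne\v set\v ril and R\"odl \cite{NR}, with amalgamation inside Hales--Jewett cubes as in, for example, Reiher, R\"odl, and Sales \cite{RRS}. In our setting the copies are glued along the whole trees $T(u)$, and not just along the elements of one level.

A \emph{line} in $A^N$ is a map $\ell\colon A\to A^N$ given by a nonempty set $I_\ell\subseteq[N]$ and constants $a_i^\ell\in A$ for $i\notin I_\ell$, as follows: the $i$th entry of $\ell(a)$ is $a$ if $i\in I_\ell$, and is $a_i^\ell$ otherwise. The \emph{points} of $\ell$ are the elements of its image. The \emph{incidence graph} of a set of lines is the bipartite graph in which each line is joined to its points. We need the sparse Hales--Jewett theorem; the version below follows from the statement in \cite{DKKSW}, where it is also applied to a Tutte-type construction.

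\begin{theorem}[Pr\"omel and Voigt \cite{PV}]\label{thm:HJ}
Let $A$ be a finite set with $|A|\ge3$, and let $c,g$ be positive integers. There exist $N$ and a set $\mathcal L$ of lines in $A^N$ such that every $c$-coloring of the points of these lines makes some line of $\mathcal L$ monochromatic, and every cycle in the incidence graph of $\mathcal L$ passes through more than $g$ lines.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
List $Q$ as $q_1,\ldots,q_n$ in the order of a linear extension. We construct lifts $P^{(0)},\ldots,P^{(n)}$ such that for each $j$:
\begin{enumerate}[label=(\alph*)]
\item every level of $P^{(j)}$ has at least three elements;
\item every cycle of $\Gamma(P^{(j)})$ has more than $g$ valleys;
\item if two elements of $P^{(j)}$ with levels in $\{q_{j+1},\ldots,q_n\}$ have a common upper bound, then they are comparable;
\item if $j\ge1$, then for every $c$-coloring of $P^{(j)}$ there is a copy of $P^{(j-1)}$ in which level $q_j$ is monochromatic.
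\end{enumerate}
Let $P^{(0)}$ consist, for all $p\le q$ in $Q$ and all $i\in[3]$, of the constant function on $\Omega_q$ with value $(p,i)$. Then $\Gamma(P^{(0)})$ is a disjoint union of trees of the form $T(u)$. So (a) and (b) hold, and (c) holds because the intervals of $Q$ are chains. Also, whenever $q$ covers $p$, there is an edge of $\Gamma(P^{(0)})$ between levels $p$ and $q$.

Suppose that $P^{(j-1)}=\bigcup_r V_r$ has been constructed. Put $q=q_j$ and $A=V_q$, and take $N$ and $\mathcal L$ from Theorem~\ref{thm:HJ}. For $\ell\in\mathcal L$ and $u\in V_r$, define a function $u^\ell$ on $\Omega_r$ by
\[
u^\ell(s)=
\begin{cases}
(\ell,u(s)) & \text{if } s\notin\Omega_q,\\
(b_1,\ldots,b_N) & \text{if } s\in\Omega_q,
\end{cases}
\qquad\text{where }\ 
b_i=\begin{cases}u(s)&\text{if } i\in I_\ell,\\ a_i^\ell(s)&\text{if } i\notin I_\ell.\end{cases}
\]
For fixed $\ell$ and $s$, the values $u(s)$ and $u^\ell(s)$ determine each other. So $u\mapsto u^\ell$ is injective and commutes with restrictions. Let $P_\ell$ be its image, and let $P^{(j)}=\bigcup_{\ell\in\mathcal L}P_\ell$. This is a lift satisfying (a), and each $P_\ell$ is a copy of $P^{(j-1)}$. We first determine how the copies overlap.

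\begin{claim}\label{cl:overlap}
Let $\ell,\ell'\in\mathcal L$ be distinct, and let $u,v\in V_r$. Then $u^\ell=v^{\ell'}$ if and only if $r\ge q$ and there exist $a,b\in A$ with $u=a|_r$, $v=b|_r$, and $\ell(a)=\ell'(b)$.
\end{claim}

\begin{subproof}[Proof of Claim~\ref{cl:overlap}]
If $r\not\ge q$, then $q\in\Omega_r\setminus\Omega_q$, and the two functions differ at $q$. Suppose that $r\ge q$. Then $\Omega_r\subseteq\Omega_q$, and we may identify $u^\ell$ with the tuple in $V_r^N$ whose $i$th entry is $u$ for $i\in I_\ell$, and is $a_i^\ell|_r$ otherwise. Let $A_r=\{a|_r:a\in A\}$. By (c) for $P^{(j-1)}$, the map $a\mapsto a|_r$ is a bijection from $A$ to $A_r$. Consequently, if $u=a|_r$ and $v=b|_r$, then the two tuples are equal exactly when $\ell(a)=\ell'(b)$.

By symmetry, it remains to exclude that the tuples are equal and $u\notin A_r$. In that case $I_\ell$ is the set of positions whose entry is outside $A_r$. It follows that $v\notin A_r$ and $I_{\ell'}=I_\ell$. The other entries now show that $a_i^\ell=a_i^{\ell'}$ for all $i\notin I_\ell$. Thus $\ell=\ell'$, a contradiction.
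\end{subproof}

For a point $w=\ell(a)$, put $\widehat w=a^\ell$ and $T_w=T(\widehat w)$. By Claim~\ref{cl:overlap}, this does not depend on the line $\ell\in\mathcal L$ through $w$. Let $S$ be the union of the sets $T_w$. Claim~\ref{cl:overlap} and the injectivity of the maps $a\mapsto a|_r$ give the following picture.
\begin{itemize}
\item The trees $T_w$ are pairwise disjoint. Since they are closed upwards, no edge joins two of them, and an edge with exactly one end in $T_w$ is directed into $T_w$.
\item If $w$ is a point of $\ell$, then $T_w\subseteq P_\ell$. Otherwise $T_w\cap P_\ell=\emptyset$.
\item An element $z\notin S$ lies in exactly one copy $P_\ell$. This copy includes every element comparable with $z$, because the copies are closed upwards.
\end{itemize}
Level $q$ of $P^{(j)}$ consists of the elements $\widehat w$, so (d) follows from the choice of $\mathcal L$.

\begin{claim}\label{cl:c}
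$P^{(j)}$ satisfies (c).
\end{claim}

\begin{subproof}[Proof of Claim~\ref{cl:c}]
Let $u,v\le z$, where the levels of $u$ and $v$ are in $\{q_{j+1},\ldots,q_n\}$. It suffices to find a copy $P_\ell$ that includes $u$ and $v$, and hence $z$, since we can then apply (c) for $P^{(j-1)}$. If $z\notin S$, take the copy that includes $z$. So let $z\in T_w$, and choose $\ell$ with $u\in P_\ell$. Then $z\in P_\ell$, and hence $\widehat w\in P_\ell$. By (c) for $P^{(j-1)}$, the elements $u$ and $\widehat w$ are comparable. The level of $u$ comes after $q$ in our linear extension, so $u\in T_w$. In the same way $v\in T_w$, and $T_w\subseteq P_\ell$.
\end{subproof}

\begin{claim}\label{cl:b}
$P^{(j)}$ satisfies (b).
\end{claim}

\begin{subproof}[Proof of Claim~\ref{cl:b}]
Suppose that a cycle $C$ has at most $g$ valleys. Then $C$ does not lie in a single copy, so it meets $S$. It does not lie in $S$, which induces a forest. Call the components of $C\setminus S$ \emph{segments}. Each segment lies in a unique copy. The two edges of $C$ leaving a segment are directed into $S$, so every segment includes a valley of $C$. Hence there are at most $g$ segments.

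Between consecutive segments, $C$ stays in one tree $T_w$. As we go around $C$, record the line of each segment and the point of each such tree. We obtain a closed walk in the incidence graph of $\mathcal L$ which uses at most $g$ lines. The edges of this walk therefore form a tree $B$. There are at least two lines in $B$, as $C$ does not lie in one copy. Root $B$ at a line, let $\ell$ be a line farthest from the root, and let $w$ be its parent. All other neighbors of $\ell$ in $B$ are leaves.

Start from a segment in $P_\ell$, and follow $C$ in both directions until it first meets $T_w$. By the choice of $\ell$, this happens before we reach a segment of another copy. Since $C$ does have a segment in another copy, we obtain a path $R$ in $P_\ell$ with distinct ends in $T_w$, whose interior is nonempty and disjoint from $T_w$. Let $R'$ be the path in $T_w$ joining the ends of $R$. The cycle $R\cup R'$ lies in $P_\ell$, so it has more than $g$ valleys. The ends of $R$ are not among them, because the first and last edges of $R$ are directed into $T_w$. At most one is in the interior of $R'$, because $T_w$ is directed away from its root. Thus the interior of $R$ includes at least $g$ valleys of $C$. A segment in another copy provides one more, a contradiction.
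\end{subproof}

This completes the construction. Put $P=P^{(n)}$, and consider any $c$-coloring of $P$. Applying (d) for $j=n,n-1,\ldots,1$, we find a copy of $P^{(0)}$ in which every level is monochromatic. This gives a $c$-coloring of $Q$, so some edge $pq$ of $\Gamma(Q)$ is monochromatic. The copy has an edge between levels $p$ and $q$, and this edge is monochromatic too. Hence $\chi(\Gamma(P))>c$, and the lemma follows from (b).
\end{proof}

\subsection{Comparability graphs of lifts}

Call a preorder $\preceq$ \emph{tree-like} if any two upper bounds of the same element are comparable. Its \emph{graph} joins distinct elements $u,v$ when $u\preceq v$ or $v\preceq u$.

\begin{observation}\label{obs:treelike}
The graph of a tree-like preorder is trivially perfect.
\end{observation}

Indeed, $u\preceq v$ implies $N[u]\subseteq N[v]$, whereas each of $P_4$ and $C_4$ has an edge whose ends have incomparable closed neighborhoods.

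\begin{lemma}\label{lem:four}
If $P$ is a lift of a word poset $Q$, then $K(P)$ is the intersection of four trivially perfect graphs.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
We define three preorders on $Q$. Let $p\preceq_1q$ if $x_q\pre x_p$. Let $p\preceq_2q$ if $y_p$ is lexicographically at most $y_q$, where a proper prefix of a word comes before that word. Define $\preceq_3$ like $\preceq_2$, but with the order of the letters reversed. The preorder $\preceq_1$ is tree-like because the prefixes of a word form a chain, and the other two are tree-like because they are total. We have $y_p\pre y_q$ exactly when $p\preceq_2q$ and $p\preceq_3q$. Therefore
\begin{equation}\label{eq:three}
p\le q\quad\Longleftrightarrow\quad p\preceq_iq\ \text{ for all } i\in[3].
\end{equation}
Put $\Omega_q^i=\{*\}\cup\{s\in Q:s\not\preceq_iq\}$. If $p\preceq_iq$, then $\Omega_q^i\subseteq\Omega_p^i$. By \eqref{eq:three},
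\begin{equation}\label{eq:domains}
\Omega_q=\Omega_q^1\cup\Omega_q^2\cup\Omega_q^3 .
\end{equation}

In the rest of the proof, $u$ and $v$ are elements of $P$ with levels $p$ and $q$. For $i\in[3]$, write $u\preceq_iv$ if $p\preceq_iq$ and the functions $u,v$ agree on $\Omega_q^i$. This is a preorder on $P$. To see that it is tree-like, let $u\preceq_iv$ and $u\preceq_iz$, where $z$ has level $r$. We may assume that $q\preceq_ir$. Then $v$ and $z$ both agree with $u$ on $\Omega_r^i$, so $v\preceq_iz$. Let $G_i$ be the graph of $\preceq_i$ on $P$. Let $G_4$ be the graph of the tree-like preorder on $P$ in which $u$ precedes $v$ if $y_q\pre y_p$. By Observation~\ref{obs:treelike}, these four graphs are trivially perfect.

If $u<v$, then $uv$ is an edge of all four graphs. Conversely, let $uv$ be an edge of all four. As $uv\in E(G_4)$, we may assume that $y_p\pre y_q$, and so $|x_p|\ge|x_q|$. Fix $i\in[3]$; we show that $u\preceq_iv$. As $uv\in E(G_i)$, we may assume that $v\preceq_iu$, and thus $q\preceq_ip$. This forces $x_p=x_q$ if $i=1$, and $y_p=y_q$ if $i\in\{2,3\}$. In each case $p\preceq_iq$ and $\Omega_p^i=\Omega_q^i$, so $u\preceq_iv$, as required. Now \eqref{eq:three} gives $p\le q$, and \eqref{eq:domains} gives $v=u|_q$. Hence $u<v$.
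\end{proof}

Theorem~\ref{thm:poset} follows by applying Lemmas~\ref{lem:lift} and~\ref{lem:four} to the poset of Lemma~\ref{lem:words}.

\section{Classes which are not intersectionwise self-\texorpdfstring{$\chi$}{chi}-guarding}\label{sec:negative}

We now prove Theorem~\ref{thm:main} in a stronger form.

\begin{theorem}\label{thm:strong}
For all integers $c\ge1$ and $t\ge4$ there are graphs $G,K,D_0,D_1$ such that $G=K\cap D_0=K\cap D_1$ and:
\begin{enumerate}[label=(\roman*)]
\item $G$ is triangle-free and $\chi(G)>c$;
\item $K$ is a comparability graph, and is the intersection of four trivially perfect graphs;
\item $D_0$ is $(P_4+K_1)$-free; and
\item $D_1^c$ has no hole of length at most $t$; in particular, $D_1$ is $2K_2$-free.
\end{enumerate}
\end{theorem}

\subsection{Removing the pairs at even distance}

Let $P$ be a uniquely generated poset. For $u\le v$, let $d(u,v)$ be the length of the directed path from $u$ to $v$ in $\Gamma(P)$. Uniqueness of these paths gives
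\begin{equation}\label{eq:add}
d(u,z)=d(u,v)+d(v,z)\qquad\text{whenever } u\le v\le z .
\end{equation}
We define three graphs on $P$.
\begin{itemize}
\item $O(P)$ joins $u<v$ if $d(u,v)$ is odd.
\item $F_0(P)$ joins $u<v$ if $d(u,v)$ is even.
\item $F_1(P)$ joins distinct elements $u,v$ if they have a common lower bound $z$ such that $d(z,u)\equiv d(z,v)\pmod2$.
\end{itemize}
The graph $O(P)$ has $\Gamma(P)$ as a subgraph, and it is triangle-free by \eqref{eq:add}. Also by \eqref{eq:add}, two elements $u<v$ are adjacent in $F_1(P)$ exactly when $d(u,v)$ is even. Hence
\begin{equation}\label{eq:odd}
O(P)=K(P)\cap F_0(P)^c=K(P)\cap F_1(P)^c .
\end{equation}

\begin{lemma}\label{lem:gem}
If $P$ is uniquely generated, then $F_0(P)^c$ is $(P_4+K_1)$-free.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gem}]
As $P_4$ is self-complementary, we have to show that each neighborhood in $F_0(P)$ induces a $P_4$-free graph. Let $L$ and $U$ be the sets of neighbors of $v$ that lie below and above $v$, respectively. By \eqref{eq:add}, all edges between $L$ and $U$ are present, and two elements of $L$, or of $U$, are adjacent exactly when they are comparable. Since intervals are chains, the order on $L$ and the reverse order on $U$ are tree-like. So $L$ and $U$ induce $P_4$-free graphs, by Observation~\ref{obs:treelike}. The same holds for $L\cup U$, because the complement of $P_4$ is connected.
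\end{proof}

\begin{lemma}\label{lem:holes}
Let $t\ge4$, and suppose that every cycle of $\Gamma(P)$ has more than $\binom{2t}{2}$ valleys. Then $F_1(P)$ has no hole of length at most $t$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:holes}]
Let $u_1,\ldots,u_k$ be a cycle of $F_1(P)$ with $4\le k\le t$, and read indices modulo $k$. Let $z_i$ be a common lower bound of $u_i$ and $u_{i+1}$ with $d(z_i,u_i)\equiv d(z_i,u_{i+1})\pmod 2$. Let $R_i$ be the union of the directed paths in $\Gamma(P)$ from $z_{i-1}$ to $u_i$ and from $z_i$ to $u_i$. Then $R=R_1\cup\cdots\cup R_k$ is connected, and is a union of $2k$ directed paths.

If two directed paths share vertices $a<b$, then they share the whole interval $[a,b]$. So there is at most one vertex that they leave by different edges. Consequently, at most $\binom{2k}{2}$ vertices have two outgoing edges in $R$. A cycle in $R$ would have at most that many valleys, so $R$ is a tree.

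For each $i$, the vertices $u_i$ and $u_{i+1}$ are joined in $R$ by a walk of even length. Hence $u_1,\ldots,u_k$ all lie on one side of the bipartition of $R$. The graphs $R_i$ are subtrees of $R$, and $R_i$ meets $R_{i+1}$ for each $i$. Intersection graphs of subtrees of a tree are chordal \cite{Gav}, so there is a vertex $z\in R_i\cap R_j$ for some distinct and nonconsecutive $i,j$. There are directed paths in $R$ from $z$ to $u_i$ and to $u_j$, and their lengths have the same parity. Thus $u_iu_j$ is a chord of the cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Take $P$ from Theorem~\ref{thm:poset} with $g=\binom{2t}{2}$. Put $G=O(P)$, $K=K(P)$, $D_0=F_0(P)^c$, and $D_1=F_1(P)^c$. The theorem follows from \eqref{eq:odd} and Lemmas~\ref{lem:gem} and~\ref{lem:holes}.
\end{proof}

\subsection{Large girth, finite sets, and two graphs}

\begin{corollary}\label{cor:girth}
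Let $H\in\{P_5,P_4+K_1\}$. There are graphs of arbitrarily large girth and chromatic number which are intersections of six $H$-free graphs.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:girth}]
Take $P$ from Theorem~\ref{thm:poset} with $c$ and $g$ large. As above, $O(P)$ is the intersection of five $H$-free graphs. Let $F$ be obtained from $O(P)$ by deleting the edges of $\Gamma(P)$. Then $F$ is triangle-free, so $F^c$ is $3K_1$-free and hence $H$-free. Finally, $\Gamma(P)=O(P)\cap F^c$.
\end{proof}

We also obtain a necessary condition for an arbitrary finite set of forbidden graphs.

\begin{corollary}\label{cor:finite}
If $\mathcal H$ is finite and the $\mathcal H$-free graphs are \sg, then some member of $\mathcal H$ is trivially perfect or is the complement of a chordal graph.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Suppose that no member is of either kind. Apply Theorem~\ref{thm:strong} with $t$ at least the number of vertices of each member of $\mathcal H$. Then $D_1$ and the four trivially perfect graphs are all $\mathcal H$-free, for every $c$. This is a contradiction.
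\end{proof}

For longer paths, the first stage of the construction is enough, and Conjecture~\ref{conj} fails already for intersections of two graphs.

\begin{proposition}\label{prop:P6}
The graph-intersection of the $P_6$-free graphs with the trivially perfect graphs is not $\chi$-bounded.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:P6}]
Let $Q$ be a word poset. Let $G_x$ join distinct $p,q\in Q$ when one of $x_p,x_q$ is a prefix of the other, and define $G_y$ in the same way. These graphs are trivially perfect by Observation~\ref{obs:treelike}, and $K(Q)=G_x\cap G_y$ because $|x_p|+|y_p|$ is constant. Put $D=G_y\cap F_0(Q)^c$, so that $O(Q)=G_x\cap D$. By Lemma~\ref{lem:words}, it suffices to show that $D$ is $P_6$-free.

Let $R$ be an induced path of $D$, and choose $u\in V(R)$ with $|y_u|$ minimum. Moving along $R$, we see that $y_u\pre y_v$ for all $v\in V(R)$. So if $v\in V(R)\setminus\{u\}$ is not adjacent to $u$, then $u<v$ and $d(u,v)$ is even. Suppose that two such vertices $v,v'$ are adjacent in $D$. They are also adjacent in $G_x$, since $x_v$ and $x_{v'}$ are prefixes of $x_u$. So they are comparable, and their distance is even by \eqref{eq:add}, contrary to the definition of $D$. Thus the non-neighbors of $u$ in $R$ form an independent set. No vertex of $P_6$ has this property.
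\end{proof}

\section{Graph-intersections which are \texorpdfstring{$\chi$}{chi}-bounded}\label{sec:positive}

This section contains our two upper bounds. In both proofs, the following observation lets us dispose of one of the graphs in the intersection.

\begin{observation}\label{obs:cluster}
Let $G=G_1\cap\cdots\cap G_k$, and suppose that $G_i[X]$ is $P_3$-free. Then the vertex set $Y$ of each component of $G[X]$ is a clique of $G_i$. So $G[Y]$ is the intersection of the graphs $G_j[Y]$ with $j\ne i$, where an empty intersection is a complete graph.
\end{observation}

\subsection{Comparability graphs and \texorpdfstring{$(P_3+rK_1)$}{(P3+rK1)}-free graphs}

\begin{theorem}\label{thm:P3rK1}
For all positive integers $k,l,r$, the intersections of $k$ comparability graphs and $l$ graphs that are $(P_3+rK_1)$-free form a $\chi$-bounded class.
\end{theorem}

We sort the long directed paths of such a graph by their adjacency pattern. Within one pattern, we find a set of bounded chromatic number which does not change when the path moves one step forward. These sets come from the following closure operation. For an independent set $I$ of a graph $D$, let $\cl(I)$ be the set of vertices with at most one neighbor in $I$. Note that $I\subseteq\cl(I)$.

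\begin{lemma}\label{lem:closure}
Let $D$ be $(P_3+rK_1)$-free, and let $I\subseteq I'$ be independent sets of $D$ with $|I|\ge r+3$. Then $D[\cl(I)]$ is $P_3$-free, and $\cl(I)=\cl(I')$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
Every $v\in\cl(I)$ satisfies $|N[v]\cap I|\le1$. Hence an induced $P_3$ in $\cl(I)$, together with $r$ suitable vertices of $I$, would induce $P_3+rK_1$.

Clearly $\cl(I')\subseteq\cl(I)$. Suppose that $v\in\cl(I)$ has two neighbors in $I'$. Then $v\notin I'$, and these three vertices together with $r$ non-neighbors of $v$ in $I$ induce $P_3+rK_1$, a contradiction.
\end{proof}

We use two known results. The \emph{line digraph} of a digraph has the arcs as its vertices, with an arc from $uv$ to $vw$ for each pair of consecutive arcs. The chromatic number of a digraph is that of its underlying graph.

\begin{theorem}[Harner and Entringer \cite{HE}]\label{thm:HE}
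If the line digraph of a digraph $D$ is $c$-colorable, then $\chi(D)\le2^c$.
\end{theorem}

\begin{theorem}[Folkman, Rado, Sanders; see \cite{GRS}]\label{thm:folkman}
For all positive integers $n,c$ there exists $s$ with the following property. For every $c$-coloring of $[s]$ there are positive integers $d_1,\ldots,d_n$ such that the sums $\sum_{j\in J}d_j$, for nonempty $J\subseteq[n]$, all lie in $[s]$ and have the same color.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:P3rK1}]
We begin with Gy\'arf\'as' reduction to $k=1$. Given $k$ posets on one set, reverse any subset of them and intersect the resulting orders. The intersection of the $k$ comparability graphs is the union of the comparability graphs of the $2^k$ posets obtained in this way. The chromatic number of a union is at most the product of the chromatic numbers, so it suffices to treat one poset.

Thus let $G=K(P)\cap D_1\cap\cdots\cap D_l$, where each $D_i$ is $(P_3+rK_1)$-free and $\omega(G)\le\omega$. We bound $\chi(G)$ in terms of $l,r,\omega$, by induction on $l$. For $l=0$ we have $\chi(G)\le\omega$, as comparability graphs are perfect. Let $l\ge1$, and let $\tau\ge1$ be the bound for $l-1$. By Observation~\ref{obs:cluster},
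\begin{equation}\label{eq:tau}
\chi(G[X])\le\tau\quad\text{whenever $D_i[X]$ is $P_3$-free for some $i$.}
\end{equation}
Put $m=r+3$ and $n=\max\{2m+1,\omega\}$. Take $s$ from Theorem~\ref{thm:folkman} for this $n$ and $2^l$ colors.

Direct the edges of $G$ upwards in $P$. Let $L$ be the digraph whose vertices are the directed paths $(v_0,\ldots,v_s)$ of $G$, with an arc from $(v_0,\ldots,v_s)$ to $(v_1,\ldots,v_{s+1})$ whenever both are directed paths. This is the $s$-fold iterated line digraph of $G$. By Theorem~\ref{thm:HE}, it suffices to bound $\chi(L)$.

The \emph{pattern} of $(v_0,\ldots,v_s)$ records, for all $i\in[l]$ and $0\le a<b\le s$, whether $v_av_b\in E(D_i)$. There are at most $2^{l\binom{s+1}{2}}$ patterns. So the theorem follows from the next claim.

\begin{claim}\label{cl:pattern}
If $J$ is a connected subgraph of $L$ all of whose vertices have the same pattern, then $\chi(J)\le s\tau$.
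\end{claim}

\begin{subproof}[Proof of Claim~\ref{cl:pattern}]
We may assume that $J$ has an arc. Comparing its two ends, we see that the pattern has the same entries for $(a,b)$ and $(a+1,b+1)$ whenever $b<s$. Thus the entries depend only on $i$ and $b-a$. Color each $d\in[s]$ by the set of indices $i$ such that positions at distance $d$ are nonadjacent in $D_i$. Take $d_1,\ldots,d_n$ from Theorem~\ref{thm:folkman}, and put $\sigma_j=d_1+\cdots+d_j$ for $0\le j\le n$.

The common color of the sums is not the empty set. Otherwise, on any path in $V(J)$, the vertices in positions $\sigma_0,\ldots,\sigma_n$ would be pairwise adjacent in every $D_i$. They form a chain of $P$, so they would be a clique of $G$ with $n+1>\omega$ vertices. Fix an index $i$ in the common color, and take all closures in $D_i$. Put
\[
A=\{\sigma_1,\ldots,\sigma_m\},\qquad B=\{\sigma_{m+1},\ldots,\sigma_{2m}\},\qquad p=d_n .
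\]
As $n>2m$, we have $\sigma_{2m}+p\le s$. The difference of any two elements of $A\cup B$, or of $A\cup(B+p)$, is one of the sums in Theorem~\ref{thm:folkman}.

For $W\in V(J)$ and a set $Y$ of positions, let $W[Y]$ be the set of vertices of $W$ in those positions. Then $W[A\cup B]$ and $W[A\cup(B+p)]$ are independent in $D_i$, and so is $W[B+j]$ for $0\le j\le p$. Put $\Phi_j(W)=\cl(W[B+j])$. By Lemma~\ref{lem:closure},
\[
\Phi_0(W)=\cl(W[A])=\Phi_p(W).
\]
If $WW'$ is an arc of $J$, then $\Phi_j(W')=\Phi_{j+1}(W)$ for $0\le j<p$. It follows that the set
\[
X=\Phi_0(W)\cup\cdots\cup\Phi_{p-1}(W)
\]
is the same for both ends of each arc, and hence for all $W\in V(J)$. By Lemma~\ref{lem:closure} and \eqref{eq:tau}, we have $\chi(G[X])\le p\tau$. Sending each path to its vertex in position $\sigma_{m+1}$ is a homomorphism from $J$ to $G[X]$. So $\chi(J)\le p\tau\le s\tau$.
\end{subproof}

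Hence $\chi(L)\le 2^{l\binom{s+1}{2}}s\tau$, which proves Theorem~\ref{thm:P3rK1}.
\end{proof}

\subsection{\texorpdfstring{$rP_3$}{rP3}-free graphs}

\begin{theorem}\label{thm:rP3}
For every positive integer $r$, the $rP_3$-free graphs are \sg.
\end{theorem}

From the treatment of $P_3+rK_2$ in \cite{CKS}, we take the inductive setup and the idea of measuring non-neighborhoods in each $G_i$ by their chromatic number in $G$.

\begin{proof}[Proof of Theorem~\ref{thm:rP3}]
Let $G=G_1\cap\cdots\cap G_k$ have vertex set $V$, where $G_i$ is $r_iP_3$-free with $r_i\ge1$, and $\omega(G)\le\omega$. We bound $\chi(G)$ in terms of $k,\omega,r_1,\ldots,r_k$, by induction on the sum of these numbers. The cases $k=0$ and $\omega\le1$ are trivial. If some $r_i=1$, we apply Observation~\ref{obs:cluster} and induction. So assume that $r_i\ge2$ for all $i$.

Write $\chi(X)$ for $\chi(G[X])$. Write $N_i(v)$ and $N_i[v]$ for the open and closed neighborhoods of $v$ in $G_i$, and put $A_i(v)=V\setminus N_i[v]$. By induction there is $\tau\ge1$, depending only on the parameters, such that:
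\begin{enumerate}[label=(\Alph*)]
\item $\chi(N_G(v))\le\tau$ for all $v\in V$;
\item $\chi(X)\le\tau$ if $G_i[X]$ is $P_3$-free for some $i$;
\item $\chi(A_i(a)\cap A_i(b)\cap A_i(c))\le\tau$ if $\{a,b,c\}$ induces $P_3$ in $G_i$.
\end{enumerate}
For (C), note that this set induces an $(r_i-1)P_3$-free subgraph of $G_i$.

\begin{claim}\label{cl:nbr}
If $\chi(X)\ge4\tau$ and $i\in[k]$, then $\chi(X\cap N_i(x))\ge\chi(X)/4$ for some $x\in X$.
\end{claim}

\begin{subproof}[Proof of Claim~\ref{cl:nbr}]
By (B), some $\{a,b,c\}\subseteq X$ induces $P_3$ in $G_i$. The set $X$ is covered by $N_i(a)$, $N_i(b)$, $N_i(c)$, and the set in (C). So one of $a,b,c$ is as required.
\end{subproof}

Define $C_0=1$ and $C_j=(4jC_{j-1})^{2j+1}$ for $j\ge1$.

\begin{claim}\label{cl:game}
Let $I\subseteq[k]$ have size $j$, let $t\ge\tau$ be real, and let $Z\subseteq V$. If $\chi\bigl(Z\cap\bigcap_{i\in I}N_i[z]\bigr)\le t$ for every $z\in Z$, then $\chi(Z)\le C_jt$.
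\end{claim}

\begin{subproof}[Proof of Claim~\ref{cl:game}]
We use induction on $j$; the case $j=0$ is immediate. Let $j\ge1$ and $C=C_{j-1}$. We first show the following.
\begin{equation}\label{eq:nonnbr}
\begin{gathered}
\text{If $X\subseteq Z$, $\chi(X)\ge4Ct$, and $i\in I$,}\\
\text{then $\chi(X\cap A_i(x))\ge\chi(X)/(4C)$ for some $x\in X$.}
\end{gathered}
\end{equation}
If this fails, then every $x\in X$ satisfies
\[
\chi\Bigl(X\cap\bigcap_{h\in I\setminus\{i\}}N_h[x]\Bigr)\le t+\frac{\chi(X)}{4C}\le\frac{\chi(X)}{2C}.
\]
The claim for $I\setminus\{i\}$ then gives $\chi(X)\le\chi(X)/2$, which is impossible. This proves \eqref{eq:nonnbr}.

Put $\lambda=4jC$, and suppose that $\chi(Z)>\lambda^{2j+1}t$. Start with $X=Y=Z$ and with an empty list $S_i$ for each $i\in I$. We perform rounds, each of which shrinks $X$ and $Y$ and appends one vertex to one list. We stop when some list has three vertices, so there are at most $2j+1$ rounds. In a round, $\chi(X)$ and $\chi(Y)$ will each drop by a factor of at most $\lambda$. Thus both exceed $\lambda t$ whenever a round begins, and $\chi(Y)>t$ at the end.

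A round goes as follows. For each $x\in X$, the hypothesis on $Z$ gives an index $i\in I$ with
\begin{equation}\label{eq:Y}
\chi(Y\cap A_i(x))\ge\frac{\chi(Y)-t}{j}\ge\frac{\chi(Y)}{2j}.
\end{equation}
Choose $i\in I$ and $X'\subseteq X$ such that $\chi(X')\ge\chi(X)/j>4Ct$ and \eqref{eq:Y} holds with this $i$ for all $x\in X'$. There are three cases.
\begin{itemize}
\item If $S_i$ is empty, choose $x\in X'$ by Claim~\ref{cl:nbr}, and replace $X$ by $X'\cap N_i(x)$.
\item If $S_i$ has one vertex, choose $x\in X'$ by \eqref{eq:nonnbr}, and replace $X$ by $X'\cap A_i(x)$.
\item If $S_i$ has two vertices, choose any $x\in X'$.
\end{itemize}
In each case, append $x$ to $S_i$ and replace $Y$ by $Y\cap A_i(x)$.

At the end, some list is $S_i=(a,b,c)$ with $b,c\in N_i(a)$ and $c\in A_i(b)$. So $\{a,b,c\}$ induces $P_3$ in $G_i$. But $Y\subseteq A_i(a)\cap A_i(b)\cap A_i(c)$ and $\chi(Y)>t\ge\tau$, contrary to (C).
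\end{subproof}

By (A), Claim~\ref{cl:game} applies with $I=[k]$, $Z=V$, and $t=\tau+1$. Hence $\chi(G)\le C_k(\tau+1)$, which proves Theorem~\ref{thm:rP3}.
\end{proof}

\section{A characterization of the graphs which can be excluded together}\label{sec:char}

To prove Theorems~\ref{thm:char} and~\ref{thm:comp}, we combine the results above with three earlier ones.

\begin{theorem}[Adenwalla, Braunfeld, Sylvester, and Zamaraev \cite{ABSZ}]\label{thm:star}
For each $t\ge1$, the $K_{1,t}$-free graphs are \sg.
\end{theorem}

\begin{theorem}[{Chaniotis, Koerts, and Spirkl \cite[Lemma 4.7]{CKS}}]\label{thm:line}
The graph-intersection of the line graphs with the complete multipartite graphs is not $\chi$-bounded.
\end{theorem}

\begin{theorem}[{Chaniotis, Koerts, and Spirkl \cite[Corollary 6.4]{CKS}}]\label{thm:forest}
If the $H$-free graphs are \sg, then $H$ is a star or a linear forest.
\end{theorem}

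\begin{proof}[Proof of Theorem~\ref{thm:char}]
Suppose first that one of the three conditions holds. In case (i), there exists $t$ such that all graphs in $\mathcal U(\mathcal H)$ are $K_{1,t}$-free, and Theorem~\ref{thm:star} applies. In case (ii), there exists $r$ such that they are all $rP_3$-free, and Theorem~\ref{thm:rP3} applies. In case (iii), there exists $r$ such that each of them is $P_4$-free, and so is a comparability graph \cite{Jung}, or is $(P_3+rK_1)$-free. Complete graphs are of both kinds, so Theorem~\ref{thm:P3rK1} applies.

Conversely, let $\mathcal U(\mathcal H)$ be \sg. By Theorem~\ref{thm:forest}, each member of $\mathcal H$ is a star or a linear forest.

Suppose that $\mathcal H$ includes a star with at least three leaves. Line graphs are $K_{1,3}$-free, so they all belong to $\mathcal U(\mathcal H)$. By Theorem~\ref{thm:line}, some complete multipartite graph is not in $\mathcal U(\mathcal H)$. This graph contains every member of $\mathcal H$, so every member is a complete multipartite forest. Such a forest is a star or is edgeless, and (i) holds.

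We may therefore assume that all members of $\mathcal H$ are linear forests. By Theorem~\ref{thm:strong}, none of them contains $P_5$ or $P_4+K_1$. So each is $P_4$ or has only components with at most three vertices. If $P_4\notin\mathcal H$, then (ii) holds. If $P_4\in\mathcal H$, then $\mathcal U(\mathcal H)$ includes all trivially perfect graphs. By Theorem~\ref{thm:main}, it does not include all $2K_2$-free graphs, so no member of $\mathcal H$ contains $2K_2$. Thus each member has at most one component with an edge, and (iii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
The listed graphs $H$ give $\chi$-bounded classes by Theorem~\ref{thm:P3rK1}, where for $H=P_4$ we again use \cite{Jung}. Conversely, suppose that the graph-intersection is $\chi$-bounded. It includes all $H$-free graphs, so $H$ is a forest, by Erd\H os' theorem on graphs of large girth and chromatic number \cite{Erd}. Complete multipartite graphs are comparability graphs, so $H$ is $K_{1,3}$-free by Theorem~\ref{thm:line}. By Theorem~\ref{thm:strong}, $H$ contains neither $2K_2$ nor $P_4+K_1$. A linear forest with these two properties is $P_4$ or an induced subgraph of some $P_3+rK_1$.
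\end{proof}

Proposition~\ref{prop:P6} shows that, for $t\ge6$, two $P_t$-free graphs suffice to destroy $\chi$-boundedness, and for $t\le4$ no number of them does. For $t=5$, Theorem~\ref{thm:main} shows that five suffice, but we do not know the least number.

\begin{problem}
For which $k\in\{2,3,4\}$ do the intersections of $k$ graphs that are $P_5$-free form a $\chi$-bounded class?
\end{problem}

\end{document}
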